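# Long geodesics in subgraphs of the cube: a four-sentence proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leader and Long proved that every subgraph of the hypercube with average degree $d$ contains a geodesic of length at least $d$. We prove this by a single double count, applying Friedgut's pedestrian argument to the coordinate directions. The proof constructs one geodesic from each vertex, and these geodesics have average length exactly $d$. The construction also gives Leader and Long's two strengthenings of their theorem and determines the extremal graphs.

## 1. Introduction

The cube $Q_n$ has vertex set $\{0,1\}^n$. Two vertices that differ only in coordinate $i$ are joined by an edge of *direction* $i$. A *geodesic* is a walk whose edges have distinct directions. Such a walk never changes a coordinate back, so it is a path. Its length is its number of edges, which may be zero.

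Throughout, $G=(V,E)$ is a subgraph of $Q_n$, not necessarily induced or connected, with $V\neq\emptyset$. Its average degree $d=2|E|/|V|$ need not be an integer.

**Theorem 1 (Leader and Long [6]).** *$G$ contains a geodesic of length at least $d$.*

Subcubes show that the bound is best possible.

**Previous work.** Feder and Subi [3] proved that $G$ has two vertices at Hamming distance at least $d$. Leader and Long strengthened this to Theorem 1. Their proof bounds the sum, over all vertices $v$, of the maximum length of a geodesic that ends at $v$ and has increasing directions. It uses induction on the number of edges, with two cases. Recent papers [2, 5] quote the theorem from [6], and I know of no other proof of it in the literature.

The idea used here comes from edge-ordered graphs. Graham and Kleitman [4] proved that every edge-ordered graph of average degree $d$ has an increasing trail of length at least $d$. A trail may repeat vertices. Friedgut's formulation of their proof, reported by Winkler [8] and recounted in [7], puts a pedestrian on each vertex and swaps pedestrians across the edges in order. De Silva, Molla, Pfender, Retter and Tait [1] used a variant on the cube to find increasing paths of length at least $n/\log_2 n$ in an arbitrary edge-ordering of $Q_n$.

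**What is new.** The swapping device is Friedgut's. The contribution of this note is the observation that swapping one coordinate direction at a time makes every pedestrian follow a geodesic. This replaces both the induction behind Theorem 1 and the separate edge-deletion argument that Leader and Long use to count geodesics. None of the proofs below relies on a cited result.

## 2. The proof

**Proof of Theorem 1.** Put a token on each vertex of $G$. For $i=1,\dots,n$ in turn, swap the two tokens at the ends of every edge of $G$ of direction $i$; these edges are disjoint, so each vertex always holds exactly one token. A token moves at most once in each direction, so its route is a geodesic in $G$. Each edge is crossed by exactly two tokens, so the $|V|$ routes have total length $2|E|=d|V|$, and one of them has length at least $d$. ∎

## 3. Comparison with earlier arguments

The proof in [6] has four steps:

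1. Define increasing geodesics, and choose a longest one ending at each vertex.
2. Strengthen the theorem to an inequality for the sum of their lengths.
3. Delete an edge $xy$ of largest direction, apply induction, and check that the longest increasing geodesics ending at $x$ and $y$ avoid that direction.
4. Show that restoring $xy$ raises the sum by at least two, treating equal and unequal lengths at $x$ and $y$ separately.

The proof in Section 2 needs no auxiliary statement, extremal choice, induction hypothesis or case distinction. The saving comes from not asking for longest paths. A longest path can change completely when an edge is added, so the change in the sum has to be estimated. The routes of the tokens only grow, and each edge adds exactly two to their total length.

One could also deduce Theorem 1 from the Graham–Kleitman theorem. To do so, order the edges by direction, break ties arbitrarily, and check that an increasing trail cannot repeat a direction. That deduction leaves the counting inside the cited theorem. Section 2 is the direct form of the same idea. It includes the counting and needs no ordering of individual edges or passage from trails to geodesics.

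## 4. Further consequences of the construction

Nothing in this section is needed for Theorem 1. Its purpose is to show that the shorter proof loses none of the stronger conclusions of [6].

Fix any order of the $n$ directions. Call an oriented geodesic *increasing* if its directions occur in that order. Perform the swaps in that order, and let $P_v$ be the route of the token that starts at $v$. The construction has three properties:

- **(a)** Each $P_v$ is an increasing geodesic.
- **(b)** Exactly one route ends at each vertex.
- **(c)** The routes together traverse each edge of $G$ exactly once in each orientation. In particular, their total length is $d|V|$.

The first corollary is the strengthened statement that Leader and Long prove by induction.

**Corollary 2 ([6]).** *Let $L(v)$ be the maximum length of an increasing geodesic in $G$ ending at $v$. Then $\sum_{v\in V}L(v)\ge d|V|$.*

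**Proof.** By (a) and (b), $L(v)$ is at least the length of the route ending at $v$. Sum over $v$ and use (c). ∎

Leader and Long also prove that if $k$ is a positive integer and $d\ge k$, then $G$ has at least $k!\,|V|/2$ geodesics of length $k$. Here a geodesic and its reverse are counted as one. The next corollary contains this result.

**Corollary 3.** *For every integer $k\ge1$, the number of geodesics of length $k$ in $G$ is at least*
$$\frac{k!\,(d-k+1)\,|V|}{2}.$$

**Proof.** A route of length $\ell$ has at least $\ell-k+1$ segments of $k$ consecutive edges. By (c), the segments of all the routes are distinct as oriented paths. Hence, for every order of the directions, at least $(d-k+1)|V|$ oriented geodesics of length $k$ are increasing.

A given oriented geodesic of length $k$ is increasing for exactly a $1/k!$ fraction of the orders. Averaging over the orders shows that $G$ has at least $k!\,(d-k+1)|V|$ oriented geodesics of length $k$. Each geodesic of length $k$ has two orientations. ∎

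The exact count also identifies the graphs for which Theorem 1 is tight.

**Corollary 4.** *$G$ has no geodesic of length greater than $d$ if and only if $d$ is an integer and every component of $G$ is a $d$-dimensional subcube.*

**Proof.** A $d$-dimensional subcube has only $d$ directions, which gives the "if" part.

Conversely, suppose that no geodesic in $G$ is longer than $d$. For every order of the directions, the routes have average length $d$, so they all have length exactly $d$. In particular, $d$ is an integer.

Let $D(v)$ be the set of directions of the edges of $G$ at $v$. Every direction in $D(v)$ occurs on $P_v$, since otherwise we could prepend an edge to $P_v$ and obtain a longer geodesic. Thus every degree is at most $d$. The average degree is $d$, so every degree equals $d$. It follows that, for every order, the set of directions on $P_v$ is exactly $D(v)$.

Now let $uv\in E$ have direction $i$, and let $j\in D(v)\setminus\{i\}$. Choose an order that begins with $i,j$. The token starting at $u$ moves to $v$ and then moves in direction $j$, so $j\in D(u)$. Since also $i\in D(u)$, we have $D(v)\subseteq D(u)$, and by symmetry $D(u)=D(v)$.

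All vertices of a component therefore have the same set of $d$ directions, and the component is a full subcube in those directions. ∎
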